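# A DISTRIBUTION-FREE CENTRAL LIMIT THEOREM FOR TURING'S ESTIMATOR IN GENERAL COVERAGE PROBLEMS

Claude

*Autonomous unpublished manuscript*

Turing's leave-one-out formula estimates the probability of a set determined by the sample. We prove that its studentized error is approximately normal, for every population, whenever membership of a point in the set can be changed by deleting only boundedly many individual observations and the variance estimate is not too small. For coverage under an arbitrary similarity relation, and for the error of nearest neighbor classifiers in an arbitrary metric space, it suffices that the variance estimate grow faster than $\log^2 n$. This threshold is sharp, and the variance need not concentrate.

*Key words and phrases.* Sample coverage, Turing's formula, leave-one-out, asymptotic normality, Stein's method.

## 1. Introduction

Let $X_1,\dots,X_n$ be independent observations from an unknown probability $P$ on a measurable space $\mathcal X$, and write $\eta_m=\{X_1,\dots,X_m\}$. Samples are unordered, repeated values count as separate points, and $\eta\pm x$ is the sample $\eta$ with a point added or deleted. A *rule* is a measurable function $u(x,\eta)\in\{0,1\}$, which may depend on $n$. The probability of the set it selects, and the leave-one-out estimate of that probability, are

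$$
Q_n=\int u(x,\eta_n)\,P(dx),\qquad \widehat Q_n=\frac{F_n}{n},\qquad F_n=\sum_{i=1}^n u(X_i,\eta_n-X_i). \tag{1.1}
$$

For $u(x,\eta)=I\{x\notin\eta\}$, $Q_n$ is the total probability of the unseen species and $\widehat Q_n$ is the estimator of Turing and Good [10]. Let $K_j$ be the number of species seen $j$ times. Esty [7] gave a sufficient condition for

$$
\frac{n(\widehat Q_n-Q_n)}{\{K_1(1-K_1/n)+2K_2\}^{1/2}}\xrightarrow{\mathrm D}N(0,1). \tag{1.2}
$$

Zhang and Zhang [18] characterized asymptotic normality by a Lindeberg condition, and Chang and Grabchak [3] treated Turing's formulae of higher order. This theory rests on the independence of the species counts in a Poisson sample.

Many coverage problems have no such partition into species. A DNA sequence may be called new when it is far from all the observed sequences, a point when it lies outside their convex hull, and a labeled case when a classifier trained on the sample gets it wrong. Lo [14] formulated the general coverage problem. Mean squared error bounds for (1.1) were obtained for local classifiers by Rogers and Wagner [16] and Devroye and Wagner [6], and for metric coverage and other random sets by Maurer [15], Chatterjee, Diaconis and Holmes [4], Feldman et al. [9] and Yi [17]. These bounds hold for all $P$, but they yield only Chebyshev intervals.

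The available limit theorems need more. Those of Bayle et al. [2] and Austern and Zhou [1] require a degree of stability under which the term $2K_2$ in (1.2) would be negligible. Closest to our subject are Fava [8], who allows such a term under a locality condition involving the unknown population, and Last, Molchanov and Schulte [13] and Last and Molchanov [12], whose bounds for Poisson samples involve integrals that must be estimated for each population. In these results the dependence among the leave-one-out terms enters through a deterministic normalization. In general no deterministic normalization works, since one observation may cover a positive fraction of the population (Example 1).

We show that (1.2) has a counterpart that needs no assumption on $P$ or on $\mathcal X$. The only structural hypothesis is a combinatorial property of the rule, and the remaining condition concerns statistics computed from the sample. We give Berry–Esseen bounds, the exact order of the threshold for normality, and confidence intervals that are asymptotically valid uniformly over all populations.

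Section 2 states and proves the theorems. Section 3 treats similarity coverage, higher order Turing formulae, nearest neighbor classifiers and hulls. The lemmas are proved in the Appendix.

## 2. Main results and proofs

### 2.1. Main results

Call $z\in\eta$ *pivotal* for $x$ in $\eta$ if $u(x,\eta-z)\ne u(x,\eta)$. A rule has *order* $c\ge1$ if, for all $x$ and $\eta$, at most $c$ points are pivotal for $x$ in $\eta$. The number of $x$ for which a given observation is pivotal is not restricted. Define

$$
a_{xy}(\eta)=u(x,\eta+y)-u(x,\eta),\qquad
G_n=\sum_{i\ne j}(a_{X_iX_j}\,a_{X_jX_i})(\eta_n-X_i-X_j),
$$

and let $G_n^*$ be the same sum with each term replaced by its absolute value. Put

$$
V_n=F_n\Big(1-\frac{F_n}{n}\Big)+G_n,\qquad U_n=F_n\Big(1-\frac{F_n}{n}\Big)+G_n^*,\qquad Z_n=\frac{n(\widehat Q_n-Q_n)}{\sqrt{V_n}},
$$

with $Z_n=0$ if $V_n\le0$. For species, $c=1$, $G_n=2K_2$, and $Z_n$ is the statistic in (1.2).

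Let $\zeta$ be standard normal, with distribution function $\Phi$. Let $d(Z)$ be the supremum of $|Eh(Z)-Eh(\zeta)|$ over 1-Lipschitz functions $h$ with $|h|\le1$. The usual smoothing argument gives $\sup_t|P(Z\le t)-\Phi(t)|\le2\sqrt{d(Z)}$. Throughout, $C$ denotes a universal constant.

**THEOREM 1.** *For every rule of order $c$, every $P$, and all $n\ge3$, $v>0$ and $\kappa\ge1$,*

$$
d(Z_n)\le 2P\{V_n<v\ \text{ or }\ U_n>\kappa V_n\}+\frac{C\kappa c^2\log n}{\sqrt v} \tag{2.1}
$$

*and*

$$
d(Z_n)\le 2P\{V_n<v\}+\frac{Cc^2n}{v^{3/2}}. \tag{2.2}
$$

Call a rule *concordant* if $a_{xy}a_{yx}\ge0$ always. Rules that are monotone in $\eta$ are concordant, as are all the rules in Examples 1–4. For such rules $U_n=V_n$, so we may take $\kappa=1$.

**COROLLARY 1.** *For any sequence of populations and of concordant rules of orders $c_n$, if $V_n/(c_n^4\log^2n)\to\infty$ in probability, then $Z_n\xrightarrow{\mathrm D}N(0,1)$. The interval $\widehat Q_n\pm z\sqrt{V_n}/n$ then covers $Q_n$ with probability tending to $1-2\Phi(-z)$.*

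A small enlargement of the interval removes even the condition on $V_n$.

**COROLLARY 2.** *For every concordant rule of order $c$, every $P$, and all $n\ge3$, $0<\tau\le n$ and $z,t>0$,*

$$
P\{n|\widehat Q_n-Q_n|>z\sqrt{V_n}+(z+t)\sqrt\tau\}\le2\Phi(-z)+2\Phi(-t)+\frac{Cc\sqrt{\log n}}{\tau^{1/4}}.
$$

*Thus, if $c$ is fixed and $\ell_n/\log n\to\infty$, the interval $\widehat Q_n\pm(z\sqrt{V_n}+\ell_n)/n$ has asymptotic coverage at least $1-2\Phi(-z)$, uniformly over all such rules and all populations.*

REMARK 1. When $c$ is fixed and $V_n$ is of order $n$, (2.2) gives the rate $n^{-1/2}$. This is optimal already for the sample proportion, $u(x,\eta)=I\{x\in A\}$. We do not claim that the power of $c$ is optimal.

REMARK 2. For species, Corollary 1 is the sample version of the sufficient condition in [18, Remark 2], without the assumption $\limsup EK_1/n<1$. Below the threshold $\log^2n$, normality depends on the population, and for species the Lindeberg condition of [18] remains the finer criterion.

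The next theorem, which develops [18, Example 3], shows that the threshold cannot be lowered.

**THEOREM 2.** *Consider the species rule with $\nu_n$ equally likely species, where $\nu_ne^{-n/\nu_n}\to\mu\in(0,\infty)$. Then $V_n/\log^2n\to\mu$ in probability and*

$$
Z_n\xrightarrow{\mathrm D}(\mu-\Pi_\mu)/\sqrt\mu,
$$

*where $\Pi_\mu$ is Poisson with mean $\mu$. If $\mu\ge1$, then $\liminf d(Z_n)\ge1/(C\sqrt\mu)$. Hence no condition $V_n\ge K\log^2n$ with fixed $K$ ensures normality, and the bound (2.1) has the correct order in $\log n/\sqrt v$.*

### 2.2. An approximate Stein identity and proofs of theorems

We use Stein's method with a test function that also depends on the variance estimate, treating each dyadic range of the variance separately. Formula (2.4) and the identity behind Lemma 3 are fixed sample size forms of the duality and isometry for Kabanov–Skorohod integrals used in [13]. The latter identity also appears in [17]. The random deletion step in Lemma 1 follows the downward walks of Gopalan et al. [11].

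Write $A\lesssim B$ for $A\le CB$. In this subsection and the Appendix, $n\ge20$. No sample with more than $n$ points occurs, so we may assume $c\le n$. **The symbols $dx,dy,dz$ denote integration with respect to $nP$.** For a function $f$ of the sample, put $f^x(\eta)=f(\eta+x)$ and $D_xf=f^x-f$.

We regard $F,G,G^*,V,U$ as functions of $\eta$, with $n$ fixed, and set

$$
u_x=u(x,\eta),\qquad M=\int u_x\,dx,\qquad Y=(M,F,G,G^*),\qquad R=M+F+G^*.
$$

Expectations are taken over $\eta=\eta_m$. The lemmas hold whenever the sample sizes involved lie in $[n/2,n]$, as they always do below. By exchangeability,

$$
E\int f(x,\eta_{m-1})\,dx=\frac nm\,E\sum_{x\in\eta_m}f(x,\eta_m-x). \tag{2.3}
$$

We refer to the use of (2.3) as *moving $x$ into the sample*.

For a bounded function $w(y,\eta)$, define

$$
\tilde w(y,\eta)=w(y,\eta)-\int w(y',\eta)P(dy'),\qquad S(w)=\sum_{y\in\eta}\tilde w(y,\eta-y).
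$$

A tilde on a doubly indexed quantity centers it in the first index. Let $T=S(u)$. Since the rule has order $c$, $\sum_{x\in\eta}|M(\eta)-M(\eta-x)|\le cn$. Hence $|T-(F-M)|\le c$ at $\eta_n$. For bounded $g$,

$$
E(Tg)(\eta_n)=E\int(\tilde u_xD_xg)(\eta_{n-1})\,dx,\qquad D_xT=\tilde u_x+S(a_{\cdot x}). \tag{2.4}
$$

The order of a rule controls deletions. Our first lemma shows that it also controls insertions. Put

$$
\Delta_y=\int|a_{yx}|\,dx,\qquad
\Xi_y=\int\#\{z\in\eta:\ z\text{ is pivotal for }y\text{ in }\eta+x\text{ but not in }\eta\}\,dx.
$$

**LEMMA 1.** *For every $y$, $E\exp\{\Delta_y/(Cc)\}\le C$ and $E\exp\{\Xi_y/(Cc^2)\}\le C$.*

Fix a universal $C_0\ge4$ such that, with $L=C_0c\log n$,

$$
\Delta_y\le L\quad\text{and}\quad\Xi_y\le cL \tag{2.5}
$$

hold with probability at least $1-n^{-30}$. We apply (2.5) only to points $y$ independent of the sample at which it is evaluated, and only inside expectations of sums, integrals and products that are deterministically $O(n^{10})$. The terms for which (2.5) fails therefore contribute $O(1)$, which is absorbed in each error bound involving $L$. We omit these terms from now on.

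To follow the changes in $Y$, consider three kinds of *items*:

- points $y\in\mathcal X$, weighted by $nP$, with value $u(y,\eta)$;
- sample points $y$, with value $u(y,\eta-y)$;
- ordered pairs $(x,y)$ of distinct sample points, with value $(a_{xy}a_{yx})(\eta-x-y)$.

Items of the last two kinds have weight one, and have value zero when one of their points is absent. Thus $R$ is the total weight of the nonzero items. Among the items whose value changes when $z$ is added, let $R_z^-$ be the weight of those that are nonzero before the addition, and $R_z^+$ the weight of those that are nonzero after it. Then $\|D_zY\|_1\lesssim R_z^-+R_z^+$.

For $r>0$ and $\chi(t)=\min\{1,(2-t)_+\}$, define

$$
\theta=\chi(R/r),\qquad e_z^-=\frac{R_z^-}{r+R},\qquad e_z^+=\frac{R_z^+}{r+R^z},\qquad e_z=e_z^-+e_z^+,
$$

$$
\bar a_x=\int|a_{yx}|P(dy),\qquad \alpha_{yx}=|a_{yx}|+\bar a_x.
$$

**LEMMA 2.** (i) *If $\min(R,R^z)\le2r$, then $\min\{1,R_z^\pm/r\}\lesssim e_z^\pm$. In all cases $(D_z\theta)_+\lesssim e_z^-$ and $(D_z\theta)_-\lesssim e_z^+$.*

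(ii) *$\int e_z^-\,dz\lesssim L$ and $E\int e_z^+\,dz\lesssim c$. Moreover,*

$$
E\iint\alpha_{yx}(e_y+e_y^x)\,dx\,dy\lesssim L^2. \tag{2.6}
$$

(iii) *$E\int(R_z^-+R_z^+)\,dz\lesssim c^2n$.*

**LEMMA 3.** *Suppose $|D_zw(y,\eta)|\le\min\{B,\,A_1(y,z)+A_2(y,z)\}$, where $A_1,A_2\ge0$ may depend on $\eta$ and $\int A_1(y,z)\,dz\le\Lambda$ for all $y$. Here $B$ and $\Lambda$ are constants. Then*

$$
ES(w)^2\lesssim E\int w^2\,dy+E\iint\Big\{A_1(y,z)A_1(z,y)+\frac\Lambda nA_1(y,z)+BA_2(y,z)\Big\}dy\,dz.
$$

Let $a_{yx}^\pm$ be the positive and negative parts of $a_{yx}$. We truncate each part at the sample for which $u_y=1$:

$$
b_{yx}=\theta^xa_{yx}^+-\theta a_{yx}^-.
$$

**LEMMA 4.** *If $L^2\le\min(r,3n)$, then*

$$
E\iint|b_{yx}|\,dx\,dy\lesssim Lr,\qquad
E\iiint|D_zb_{yx}|\,dx\,dy\,dz\lesssim L^2r,\qquad
E\int S(b_{\cdot x})^2dx\lesssim cLr.
$$

*With $b$ replaced by $a$, the three quantities are $\lesssim cn$, $c^2n$ and $c^2n$, respectively, with no condition on $L$.*

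**THEOREM 3.** *Let $s>0$, and let $\varphi(t,Y)$ have derivative $\varphi'$ in $t$. Suppose that $|\varphi|+|t\varphi'|\le s^{-1/2}$ and $|\varphi'|\le s^{-1}$, and that $\varphi'$ is Lipschitz in $t$ and $\varphi$ is Lipschitz in $Y$, both with constant $s^{-3/2}$. Put $\delta=|E\{T\varphi(T,Y)-V\varphi'(T,Y)\}|$, evaluated at $\eta_n$.*

(i) *If $L^2\le\min(s,3n)$, $\kappa\ge1$, and $\varphi=0$ whenever $R>300\kappa s$, then $\delta\lesssim\kappa cL/\sqrt s$.*

(ii) *In all cases, $\delta\lesssim c^2n/s^{3/2}+c^{3/2}\sqrt n/s+s^{-1/2}$.*

PROOF OF THEOREM 3. (i) Let $r=600\kappa s$, $g=\varphi(T,Y)$ and $g'=\varphi'(T,Y)$. Write

$$
D_xT=d_x+\varepsilon_x,\qquad d_x=\tilde u_x+S(b_{\cdot x}),\qquad \varepsilon_x=S(a_{\cdot x}-b_{\cdot x}),
$$

and let $H_x=I\{R\le r,\ R^x\le r\}$. We claim that

$$
|D_xg-(g')^xd_x|\lesssim s^{-3/2}d_x^2\,I\{R^x\le r\}+s^{-1}H_x|\varepsilon_x|+\kappa s^{-1/2}e_x. \tag{2.7}
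$$

By Lemma 2(i), $|\varphi(T,Y^x)-\varphi(T,Y)|\lesssim\kappa s^{-1/2}e_x$. The remaining difference,

$$
\varphi(T^x,Y^x)-\varphi(T,Y^x)-(g')^xd_x,
$$

vanishes unless $R^x\le r/2$. If also $R\le r$, Taylor's formula bounds it by the first two terms of (2.7). If instead $R>r$, then $R_x^-\ge r/2$, so $e_x\gtrsim1$. The difference is then $\lesssim s^{-1/2}+s^{-1}|d_x|\lesssim s^{-1/2}e_x+s^{-3/2}d_x^2$. This proves (2.7).

Since $\sum_{x\in\eta_n}|\tilde u_x(\eta_n-x)|\le F+M+c$, Lemma 4 gives

$$
E\int|\tilde u_x|\,d_x^2\,I\{R^x\le r\}\,dx\lesssim cLr.
$$

If $H_x=1$, then $\theta(\eta)=\theta(\eta+x)=1$. Thus, for $y\in\eta$, the quantities $1-\theta$ and $1-\theta^x$ at $\eta-y$ equal $D_y\theta$ and $D_y\theta^x$ there. Consequently

$$
H_x|\varepsilon_x|\lesssim\sum_{y\in\eta}\{\alpha_{yx}(e_y+e_y^x)\}(\eta-y),
$$

and $E\int H_x|\varepsilon_x|\,dx\lesssim L^2$ by (2.3) and (2.6). Combining these bounds with (2.4), (2.7) and Lemma 2(ii), and moving $x$ into the sample, we obtain

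$$
|E(Tg)-E(g'\Gamma)|\lesssim\frac{\kappa cL}{\sqrt s},\qquad \Gamma=\sum_{x\in\eta_n}(\tilde u_xd_x)(\eta_n-x). \tag{2.8}
$$

It remains to compare $\Gamma$ with $V$. Write $\eta=\eta_n$. Since $\tilde u_x(\eta-x)=(\tilde u_x+\tilde a_{xy})(\eta-x-y)$,

$$
\Gamma=\sum_{x\in\eta}\tilde u_x(\eta-x)^2+\sum_{x\ne y}(\tilde a_{xy}\tilde b_{yx})(\eta-x-y)+S(\beta), \tag{2.9}
$$

where $\beta(y,\xi)=\sum_{x\in\xi}(\tilde u_xb_{yx})(\xi-x)$. We treat the three terms in turn.

The first is within $2c$ of

$$
\sum_{x\in\eta}\{u(x,\eta-x)-M/n\}^2=F(1-F/n)+(F-M)^2/n.
$$

Since $(F-M)^2/n\le|T|+c$, replacing it by $F(1-F/n)$ changes $E(g'\Gamma)$ by $O(s^{-1/2}+c/s)$.

For the second term,

$$
|\tilde a_{xy}\tilde b_{yx}-a_{xy}b_{yx}|\le\bar a_y\alpha_{yx}+\bar a_x\alpha_{xy}, \tag{2.10}
$$

and the double integral of the right-hand side is $\lesssim L^2$ by (2.5). If $R^{xy}\le r$, then $\theta^{xy}=1$, so

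$$
|a_{xy}(b_{yx}-a_{yx})|\le|a_{xy}a_{yx}|(2-\theta-\theta^x)\lesssim|a_{xy}|e_x+|a_{yx}|e_y^x.
$$

By (2.3) and (2.6), replacing the second term by $G$ changes $E(g'\Gamma)$ by $O(L^2/s)$.

For the third term, $|\beta|\le c$ and

$$
|D_z\beta(y,\xi)|\le|b_{yz}(\xi)|+\sum_{x\in\xi}\{|D_zb_{yx}|+|b_{yx}^z|\,|D_z\tilde u_x|\}(\xi-x).
$$

In the last product, move $z$ into the sample and use $\sum_{z\in\xi}|\tilde u_x(\xi)-\tilde u_x(\xi-z)|\le2c$. Lemma 3, with $A_1=0$ and $B=2c$, now gives

$$
ES(\beta)^2\lesssim c^2E\iint|b_{yx}|\,dx\,dy+cE\iiint|D_zb_{yx}|\,dx\,dy\,dz. \tag{2.11}
$$

This is $\lesssim cL^2r$ by Lemma 4, so $E|g'S(\beta)|\lesssim L\sqrt{c\kappa/s}$. Since $s\ge L^2$, part (i) follows.

(ii) Repeat the argument with $b=a$, so that $d_x=D_xT$. The left-hand side of (2.7) is now $\lesssim s^{-3/2}(d_x^2+R_x^-+R_x^+)$. By Lemmas 2(iii) and 4, the error in (2.8) is $\lesssim c^2n/s^{3/2}$. The first term of (2.9) is handled as before, and (2.11) is $\lesssim c^3n$. Finally, Lemma 1 gives

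$$
E\int\bar a_y^2\,dy\le E\int\bar a_y\,dy\lesssim c,\qquad E\int\Big(\int\alpha_{yx}\,dx\Big)^2dy\lesssim c^2n.
$$

By the Cauchy–Schwarz inequality, the expected integral of (2.10) is $\lesssim c^{3/2}\sqrt n$. □

PROOF OF THEOREM 1. Take $\zeta$ independent of the sample. For $0\le\tau\le\min(v,n)$, put

$$
Z_{n,\tau}=\frac{F-M+\sqrt\tau\,\zeta}{\sqrt{V+\tau}},
$$

with value zero if $V+\tau\le0$. We prove the following extension of (2.1):

$$
d(Z_{n,\tau})\le2P\{V+\tau<v\ \text{ or }\ U>\kappa(V+\tau)\}+C\kappa cL/\sqrt v. \tag{2.12}
$$

Since $V+\tau\le3cn$, this is trivial unless $c^2L^2\le v\le3cn$. We assume these inequalities, which imply $L^2\le3n$ and $n\ge20$.

We first show that

$$
P\{M>16(F+G^*)+v\}\lesssim L/v. \tag{2.13}
$$

For $r=2^jv$, $j\ge1$, choose a $C/r$-Lipschitz function $\psi(Y)\in[0,1]$ that equals one when $r/2\le M\le r$ and $F+G^*\le r/16$, and vanishes unless $r/4\le M\le3r/2$ and $F+G^*\le r/8$. On its support, $R\le2r$ and $T\le-r/16$. By (2.4) and Lemma 2,

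$$
(r/16)E\psi\le-E(T\psi)\lesssim E\int e_x\,dx\lesssim L.
$$

Summing over $j$ proves (2.13).

Next, for $s=2^jv$, $j\ge0$, let $\rho_s$ be the piecewise linear function that equals one at $s$ and zero outside $(s/2,2s)$. Put

$$
\omega_s=\rho_s(V+\tau)\,\chi\Big(\frac U{2\kappa s}\Big),\qquad
\omega_s^+=\omega_s\min\Big\{1,\frac{(s+n-2F)_+}{2s}\Big\}.
$$

Then $\sum_s\omega_s\le1$, with equality outside the event in (2.12). Replacing $u$ by $1-u$ preserves the order, $V$ and $U$. It reverses the sign of $F-M$ and exchanges $\omega_s^+$ with $\omega_s-\omega_s^+$. It therefore suffices to bound

$$
\sum_sE\,\omega_s^+\{h(Z_{n,\tau})-Eh(\zeta)\}
$$

for each $h$ in the definition of $d$.

On the support of $\omega_s^+$ we have $F\le\min(F,n-F)+s$, and hence $F+G^*\le2U+s\le9\kappa s$. By (2.13), at a total cost $O(L/v)$ we may replace $\omega_s^+$ by

$$
\psi_s=\omega_s^+\,\chi\{M/(145\kappa s)\}.
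$$

This function is $C/s$-Lipschitz in $Y$ and vanishes for $R>300\kappa s$. At a further cost $O(c/\sqrt v)$, we may replace $Z_{n,\tau}$ by $W=(T+\sqrt\tau\zeta)/\sqrt{V+\tau}$.

Let $f$ be the bounded solution of $f'(t)-tf(t)=h(t)-Eh(\zeta)$. For 1-Lipschitz $h$, the functions $f$, $f'$ and $f''$ are bounded by 2 [5, Lemma 2.4]. Differentiating the equation shows that $|tf'(t)|\le5$. Conditionally on $\zeta$, the function

$$
\varphi(t,Y)=\frac{\psi_s(Y)}{\sqrt{V+\tau}}\,f\Big(\frac{t+\sqrt\tau\zeta}{\sqrt{V+\tau}}\Big)
$$

therefore satisfies the hypotheses of Theorem 3(i), up to a factor $C(1+|\zeta|)$. Gaussian integration by parts gives $E\sqrt\tau\zeta\varphi=\tau E\varphi'$, so

$$
E\psi_s\{h(W)-Eh(\zeta)\}=E\{(V+\tau)\varphi'-(T+\sqrt\tau\zeta)\varphi\}=E(V\varphi'-T\varphi).
$$

This is $O(\kappa cL/\sqrt s)$. Summing over $s$ proves (2.12), and $\tau=0$ gives (2.1).

For (2.2) we may assume $v\le2cn$, and then $n\ge20$, since otherwise the bound is trivial. Use the same test functions with $\tau=0$ and $\psi_s=\rho_s(V)$. Only $s\le4cn$ contribute, and for these the bound of Theorem 3(ii) is $\lesssim c^2n/s^{3/2}$. The cost $c/\sqrt v$ of passing to $W$ is at most $2c^2n/v^{3/2}$. Summation completes the proof. □

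PROOF OF COROLLARIES 1 AND 2. For Corollary 1, apply (2.1) with $\kappa=1$ and $v=v_n$, where $P(V_n<v_n)\to0$ and $v_n/(c_n^4\log^2n)\to\infty$.

For Corollary 2, take $v=\tau$ and $\kappa=1$ in (2.12). The exceptional event there is empty, so $d(Z_{n,\tau})\lesssim c^2\log n/\sqrt\tau$. If $|F-M|>z\sqrt V+(z+t)\sqrt\tau$ and $|\zeta|\le t$, then $|Z_{n,\tau}|>z$. The smoothing bound gives the stated inequality. For the last assertion, take $\tau=\min(n,\ell_n\log n)$ and let $t\to\infty$ slowly. □

PROOF OF THEOREM 2. Put $\lambda=n/\nu_n$, so that $\lambda\sim\log n$. Let $K_0$ be the number of unseen species, and let $(x)_l$ denote the falling factorial. For fixed $j$ and $l$,

$$
E(K_j)_l=(\nu_n)_l\,\frac{(n)_{jl}}{(j!)^l\nu_n^{jl}}\Big(1-\frac l{\nu_n}\Big)^{n-jl}\sim\Big(\frac{\mu\lambda^j}{j!}\Big)^l.
$$

Hence $K_0\xrightarrow{\mathrm D}\Pi_\mu$, while $K_1/\lambda\to\mu$ and $2K_2/\lambda^2\to\mu$ in probability. Since $n(\widehat Q_n-Q_n)=K_1-\lambda K_0$, both limits follow. For the lower bound, let $h$ be the distance to the lattice $(\mu-\mathbb Z)/\sqrt\mu$. Then $Eh(Z_n)\to0$, whereas $Eh(\zeta)\ge1/(C\sqrt\mu)$. □

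## 3. Examples

The first four examples are concordant rules of bounded order. The fifth shows that stability on average cannot take the place of bounded order.

EXAMPLE 1 (*Coverage up to similarity*). Let $\sim$ be any measurable symmetric relation, such as having distance at most $\varepsilon$ in a metric space. Let $u(x,\eta)=1$ if no point of $\eta$ is similar to $x$. This rule is monotone and has order one. Join similar observations by edges, and let $K_j$ be the number of connected components with $j$ vertices. Then $F_n=K_1$ and $G_n=2K_2$. Thus *Esty's formula (1.2) holds for every similarity relation and every population* for which $V_n/\log^2n\to\infty$ in probability. Neither transitivity nor a bound on the dimension is needed.

The random normalization is essential, as a construction of the kind in [4, 15] shows. Let $P$ give mass $1/n$ to a point $o$, diffuse mass $1/4$ to each of two disjoint sets $A$ and $B$, and the remaining mass to one further point. Every point is similar to itself, and distinct points are similar only if one is $o$ and the other lies in $B$. Then $V_n/n$ is close to $1/4$ when $o$ is missed, an event of limiting probability $1/e$, and close to $3/16$ otherwise. The limit of $\sqrt n(\widehat Q_n-Q_n)$ is a nonnormal scale mixture, while $d(Z_n)=O(n^{-1/2})$ by (2.2).

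EXAMPLE 2 (*Turing formulae of higher order*). Let $u(x,\eta)=1$ if $x$ occurs exactly $j$ times in $\eta$. The order is $j+1$, and $a_{xy}=a_{yx}$. Here $\widehat Q_n=(j+1)K_{j+1}/n$ and

$$
V_n=(j+1)^2K_{j+1}(1-K_{j+1}/n)+(j+1)(j+2)K_{j+2}.
$$

Theorem 1 supplements [3] with bounds that are uniform in $P$ and allow $j$ to grow. It also covers the probability of the points having at most $j$ similar observations, since that rule is monotone and has order $j+1$.

EXAMPLE 3 (*Nearest neighbor classification*). Let each observation $x$ consist of a feature in a metric space, a label $\sigma_x=\pm1$, and an independent uniform mark for breaking distance ties. Predict $+1$ if the labels of the $\min(k,|\eta|)$ nearest observations have positive sum, and $-1$ otherwise. Let $u(x,\eta)$ indicate a wrong prediction. Then $Q_n$ is the error probability of the trained classifier, and $\widehat Q_n$ is its leave-one-out estimate.

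The order is $k$. Adding $y$ can change a prediction only to $\sigma_y$, so $a_{xy}\in\{0,-\sigma_x\sigma_y\}$ and the rule is concordant. In particular, $V_n\ge\min(F_n,n-F_n)/2$. The interval of Corollary 1 is therefore asymptotically exact in every metric space, provided only that

$$
\min(F_n,n-F_n)/(k^4\log^2n)\to\infty\quad\text{in probability.}
$$

The term $G_n$ cannot be dropped. Take $k=1$, uniform features on $[0,1]$ and independent fair labels. Asymptotically two thirds of the points belong to pairs of mutual nearest neighbors, and each such point contributes to $G_n$ with probability $1/4$. Hence $V_n/n\to1/4+1/6$, and the usual binomial 95% interval has limiting coverage about 87%.

EXAMPLE 4 (*Orders and hulls*). In a partially ordered space, let $u(x,\eta)=1$ if no $y\in\eta$ satisfies $y\succeq x$. In $\mathbb R^p$, let $u(x,\eta)=I\{x\notin\operatorname{conv}\eta\}$. These rules, considered in [4], are monotone. The first has order one, and the second has order $p+1$ by Carathéodory's theorem. When the observations are distinct, $G_n=0$, and $F_n$ is the number of maximal or extreme points, respectively.

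EXAMPLE 5 (*Stability on average*). The $O(1/n)$ mean squared error bounds of [4, 9] require only that deleting one observation change a set of expected probability $O(1/n)$. This does not imply normality. Let $m=\lceil n^{2/3}\rceil$, and let $A$ and $B$ be disjoint sets of probability $m/n$. Select $A$ if it contains at least $m$ observations, and select $B$ otherwise.

Deleting a given observation switches the set with probability $O(\sqrt m/n)$, so the expected change is $O(m^{3/2}/n^2)=O(1/n)$. Moreover, $V_n/m\to1$ and $P(G_n^*=0)\to1$. Yet $Z_n$ converges to the equal mixture of the laws of $|\zeta|$ and $\zeta$. The order of this rule is $m$.

## APPENDIX: PROOFS OF LEMMAS

PROOF OF LEMMA 1. Suppose that $J(z,\eta)\in[0,1]$ and $\sigma\ge1$ satisfy

$$
\sum_{z\in\eta}J(z,\eta-z)\le\sigma,\qquad
\sum_{x\in\eta}\{J(z,\eta)-J(z,\eta-x)\}_+\le\sigma J(z,\eta). \tag{A.1}
$$

With $j_i=\int J(z,\eta_i)P(dz)$, we show that

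$$
E\exp\{mj_m/(256\sigma)\}\le2e. \tag{A.2}
$$

This is trivial if $m<64\sigma$. Otherwise let $l=\lfloor m/(32\sigma)\rfloor\ge m/(64\sigma)$ and

$$
H=\sum_{i=m-l}^{m-1}J(X_{i+1},\eta_i).
$$

Given $\eta_m$, the samples $\eta_{m-1},\eta_{m-2},\dots$ arise by deleting uniformly chosen points. The first condition in (A.1) gives $E(H\mid\eta_m)\le2l\sigma/m\le1/16$.

Fix $z$, and put $J_i=J(z,\eta_i)$ and $J_i^*=\min_{i\le i'\le m}J_{i'}$. With $0/0=0$,

$$
J_i^*-J_{i-1}^*\le(J_i^*/J_i)(J_i-J_{i-1})_+.
$$

By the second condition in (A.1), this has conditional mean at most $2\sigma J_m/m$ for $i>m-l$. Summing over $i$ and integrating over $z$ gives

$$
E\Big(j_m-\min_{m-l\le i\le m}j_i\ \Big|\ \eta_m\Big)\le j_m/16.
$$

By Markov's inequality, with conditional probability at least $1/2$ we have both $H\le1$ and $\sum_{i=m-l}^{m-1}j_i\ge lj_m/2$.

In the forward direction, $E(e^{-J(X_{i+1},\eta_i)}\mid X_1,\dots,X_i)\le e^{-j_i/2}$. Therefore

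$$
1\ge E\exp\Big(\frac12\sum_{i=m-l}^{m-1}j_i-H\Big)\ge\frac1{2e}E\exp(lj_m/4),
$$

which proves (A.2).

For $\Delta_y$, take $J(z,\eta)=|a_{yz}(\eta)|$. A deletion changes this only if the deleted point is pivotal for $y$ in $\eta$ or in $\eta+z$. Thus (A.1) holds with $\sigma=2c$.

For $\Xi_y$, let $cJ(x,\eta)$ be the integrand in its definition, and let all pivots refer to $y$. Each of the at most $c$ pivots $z$ in $\eta$ ceases to be pivotal on deleting another point only if that point is pivotal in $\eta$ or in $\eta-z$. This gives the first condition in (A.1) with $2c$. A point $z$ counted by $cJ(x,\eta)$ ceases to be counted only on deleting $z$ itself, or a pivot in one of $\eta$, $\eta-z$, $\eta+x$ and $\eta+x-z$. This gives the second condition with $4c+1$. Apply (A.2) with $\sigma=5c$. □

PROOF OF LEMMA 2. (i) The unchanged nonzero items have weight

$$
R-R_z^-=R^z-R_z^+\le\min(R,R^z).
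$$

If this minimum is at most $2r$, then $e_z^\pm\ge R_z^\pm/(3r+R_z^\pm)$, which proves the first assertion. The second follows because $-R_z^-\le D_zR\le R_z^+$, and $D_z\theta=0$ unless $\min(R,R^z)\le2r$.

(ii) An item involves at most two sample points, and its value is determined by at most four values of $u$. By (2.5) and the definition of order,

$$
\int R_z^-\,dz\le4LR,\qquad\sum_{z\in\eta}R_z^+(\eta-z)\le(4c+2)R(\eta). \tag{A.3}
$$

With (2.3), these give the first two bounds, and hence $E\int e_y\,dy\lesssim L$. For (2.6), use $\int\alpha_{yx}\,dx\le2L$ in the term with $e_y$. In the term with $e_y^x$, move $x$ into the sample and use $\sum_{x\in\eta}\alpha_{yx}(\eta-x)\le2c$.

(iii) Since $R\le3cn$, the bound for $R_z^+$ follows from (A.3). Considering the three kinds of items separately,

$$
E\int R_z^-\,dz\lesssim E\int\Delta_y\,dy+E\iint|a_{yx}|(\Delta_y+\Delta_y^x)\,dx\,dy.
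$$

The first term is $\lesssim cn$. Moving $x$ into the sample in the part containing $\Delta_y^x$, and using Lemma 1, we find

$$
E\iint|a_{yx}|(\Delta_y+\Delta_y^x)\,dx\,dy\lesssim E\int(\Delta_y^2+c\Delta_y)\,dy\lesssim c^2n. \tag{A.4}
$$

□

PROOF OF LEMMA 3. The diagonal terms of $ES(w)^2$ are bounded by the first term of the assertion. For an off-diagonal term, let $y$ and $z$ be the two observations and $\xi$ the remaining sample, and put $A(y,z)=D_zw(y,\xi)$. Then $\tilde w(y,\xi+z)=\tilde w(y,\xi)+\tilde A(y,z)$. Integrating first in $z$ and then in $y$ shows that

$$
E\,\tilde w(y,\xi+z)\tilde w(z,\xi+y)=E\,\tilde A(y,z)\tilde w(z,\xi+y)=E\,\tilde A(y,z)\tilde A(z,y).
$$

The last expression is a signed sum of the expectations of the four products

$$
A(y,z)A(z,y),\quad A(y,z)A(z',y),\quad A(y',z)A(z,y),\quad A(y',z)A(z',y),
$$

where $y'$ and $z'$ are further independent observations. In absolute value, each product is at most the corresponding product of $A_1$'s plus $B$ times the sum of the two $A_2$'s. Each of the last three products contains a factor whose second argument occurs nowhere else. Integrating that factor of $A_1$ against $P$ gives at most $\Lambda/n$. There are at most $n^2$ off-diagonal terms, and the assertion follows. □

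PROOF OF LEMMA 4. For an indicator $w$ and a nonnegative weight $\vartheta$,

$$
|D_z(\vartheta w)|\le\vartheta^zw^z(1-w)+ww^z|D_z\vartheta|+\vartheta w(1-w^z). \tag{A.5}
$$

When $w=a_{yx}^\pm$, at most $2c$ single deletions change $w$. Moving $z$ into the sample therefore bounds the expected triple integral of the first term by $Cc\,E\iint\vartheta w\,dx\,dy$. Recall also that $M\le2r$ wherever $\theta>0$, and that $c\le L$.

*The positive part.* Let $w=a_{yx}^+$ and $\vartheta=\theta^x$. Moving $x$ into the sample gives

$$
E\iint\vartheta w\,dx\,dy\lesssim cE(\theta M)\lesssim cr.
$$

The first term of (A.5) thus contributes $O(c^2r)$. The third contributes $O(cLr)$, because $w\int(1-w^z)\,dz\le w(\Delta_y+\Delta_y^x)$. In the second, use $ww^z\le|a_{yx}|u_y^xu_y^{xz}$ and move $x$ into the sample. Its contribution is at most

$$
Cc\,E\int\min(M,M^z)|D_z\theta|\,dz\lesssim cLr.
$$

*The negative part.* Let $w=a_{yx}^-$ and $\vartheta=\theta$. Then

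$$
\iint w\,dx\,dy\le LM. \tag{A.6}
$$

Hence $\iint\theta w\,dx\,dy\le2Lr$, which completes the first assertion of the lemma. It also shows that the first term of (A.5) contributes $O(cLr)$. Since $(D_z\theta)_->0$ implies $\theta>0$, (A.6) and Lemma 2 give

$$
E\iiint w\,(D_z\theta)_-\,dx\,dy\,dz\lesssim cLr. \tag{A.7}
$$

Now consider the third term of (A.5). If $w=1$ and $w^z=0$, then either $a_{yz}^-=1$, or

$$
u_y=u_y^z=u_y^{xz}=1,\qquad u_y^x=0.
$$

Let $I$ indicate the latter case. In that case $z$ is pivotal for $y$ in $\eta+z+x$ but not in $\eta+z$. We have $\theta I\le\theta^zI+w(D_z\theta)_-$, and moving $z$ into the sample gives

$$
E\iiint\theta^zI\,dx\,dy\,dz\lesssim E\,\theta\int u_y\Xi_y\,dy\lesssim cLr.
$$

Collecting the two parts, we have shown that

$$
|D_zb_{yx}|\le A_{1,x}(y,z)+A_{2,x}(y,z),\qquad E\iiint A_{2,x}(y,z)\,dx\,dy\,dz\lesssim cLr,
$$

where, with $t_z=(D_z\theta)_+$ and $w=a^-_{yx}$,

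$$
A_{1,x}(y,z)=w\,(w^zt_z+\theta a_{yz}^-).
$$

By Lemma 2 and (2.5), $\int A_{1,x}(y,z)\,dz\lesssim L$; the negligible set of $(y,\eta)$ where this fails is assigned to $A_{2,x}$. Since $t_z>0$ implies $\theta^z>0$, applying (A.6) at $\eta+z$ and at $\eta$ gives

$$
E\iiint A_{1,x}(y,z)\,dx\,dy\,dz\lesssim L^2r.
$$

This proves the second assertion.

For the third, apply Lemma 3 to $b_{\cdot x}$ with $B=2$ and $\Lambda=CL$, and integrate over $x$. The diagonal term and the $A_2$ term are $O(cLr)$. The $\Lambda/n$ term is $O(L^3r/n)=O(Lr)$. In the remaining term, integration over $x$ gives

$$
\begin{aligned}
\iiint A_{1,x}(y,z)A_{1,x}(z,y)\,dx\,dy\,dz
&\le L\iint(t_z+\theta a_{yz}^-)(t_y+\theta a_{zy}^-)\,dy\,dz\\
&\lesssim L^3+L\,\theta\iint|a_{yz}a_{zy}|\,dy\,dz.
\end{aligned}
$$

Use $\theta\le\theta^{yz}+C(e_y+e_z^y)$, and move $y$ and $z$ into the sample in the first of the resulting terms. By (2.6),

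$$
E\,\theta\iint|a_{yz}a_{zy}|\,dy\,dz\lesssim E(\theta G^*)+L^2\lesssim r.
$$

Since $L^2\le r$, the third assertion follows.

Finally, take $a$ in place of $b$. The first bound is $E\int\Delta_y\,dy\lesssim cn$. For the second, the triples with $a_{yx}^z\ne0$ contribute $O(c\cdot cn)$, on moving $z$ into the sample. The triples with $a_{yx}\ne0$ contribute $O(c^2n)$ by (A.4). The third bound follows from the first two and Lemma 3 with $A_1=0$. □
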